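\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\SxS}{S^2\times S^2}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\FSW}{\mathrm{FSW}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}
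\newcommand{\calS}{\mathcal{S}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\HMhat}{\widehat{H\!M}}

\title[Supports of groups of exotic diffeomorphisms]{On the supports of infinite-rank groups of exotic diffeomorphisms of 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Konno and Mallick showed that some stabilization of any simply-connected closed 4-manifold has an infinite-rank group of exotic diffeomorphisms that does not localize to a rational homology ball. We remove the hypothesis on the fundamental group and exclude many more supports. Take any closed oriented 4-manifold and any sufficiently large stabilization of it, subject to a parity condition if the signature is even. We find a single $\Z^\infty$-summand of the abelianized group of exotic diffeomorphisms with the following properties. (1) A compact topological submanifold that supports an infinite-rank subgroup of the summand carries every spherical class in rational homology. In the simply-connected case it carries all of the second rational homology, which is optimal. (2) Finitely many rational homology balls together account for only a finite-rank subgroup of the summand.
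\end{abstract}

\maketitle

\section{Introduction}

A diffeomorphism is called \emph{exotic} when it can be joined to the identity through homeomorphisms but not through diffeomorphisms. Ruberman \cite{Rub98,Rub99} found the first examples in dimension 4, and showed that they can form a group whose abelianization has infinite rank. Families Seiberg--Witten theory has since produced many more examples \cite{BK20,Bar23,AR25,BT25}.

How much of the 4-manifold does such a group need? For finitely many diffeomorphisms, the answer is often very little. Krushkal, Mukherjee, Powell and Warren \cite{KMPW} considered diffeomorphisms of a simply-connected 4-manifold that become isotopic to the identity after one stabilization by $\SxS$. They proved that any finitely many of these can be isotoped into a compact contractible submanifold.

Konno and Mallick \cite{KM24} showed that groups of infinite rank behave differently. Given a simply-connected closed 4-manifold $X$, they find a stabilization $X'$ and, for each non-zero $\alpha\in H_2(X';\Z)$, a $\Z^\infty$-summand $\calZ(\alpha)$ of the abelianized group of exotic diffeomorphisms. No infinite-rank subgroup of $\calZ(\alpha)$ localizes to the complement of a surface representing a non-zero multiple of $\alpha$ \cite[Theorem 1.20]{KM24}. Consequently none localizes to a rational homology ball \cite[Theorem 1.2]{KM24}.

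In this article we strengthen these theorems in three ways. The manifold $X$ may be any closed oriented 4-manifold. The summand no longer depends on $\alpha$, so one group obstructs all the supports at once. Finally, every sufficiently large number of stabilizations works, subject to a parity condition.

\subsection{Notations and definitions}

Manifolds are smooth, connected and oriented unless we say otherwise. By a \emph{compact topological submanifold} we mean any subset homeomorphic to a compact manifold, possibly with boundary. It need not be connected or locally flat. For a closed 4-manifold $X$, put
\[
\calE(X)=\ker\big(\pi_0(\Diff(X))\to\pi_0(\Homeo(X))\big).
\]
If $X$ is simply-connected, this is the Torelli group used in \cite{KM24}, by \cite{Per86,Qui86,GGHKP}. We write $\calS(X)\subset H_2(X;\Q)$ for the span of the spherical classes.

\begin{defi}
For a subset $K\subset X$, let $\calL(K)\subset\calE(X)_\ab$ be the subgroup of classes that have a representative with support in $K$. A subgroup of $\calE(X)_\ab$ \emph{localizes to $K$} if it is contained in $\calL(K)$.
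\end{defi}

We call $N\geq0$ \emph{admissible} for $X$ if at least one of $b^+(X)-b_1(X)+N$ and $b^-(X)-b_1(X)+N$ is even. If the signature $\sigma(X)$ is odd, every $N$ is admissible. Otherwise every second $N$ is.

\subsection{Non-localization to submanifolds}

Our main result is the following.

\begin{thm}\label{thm:main}
Let $X$ be a closed oriented smooth 4-manifold, with arbitrary fundamental group. Let $N$ be any sufficiently large admissible integer, and set $X'=X\#N(\SxS)$. Then $\calE(X')_\ab$ has a $\Z^\infty$-summand $\calZ$, spanned by conjugates of a single exotic diffeomorphism, with the following properties.
\begin{itemize}
\item[(i)] If an infinite-rank subgroup of $\calZ$ localizes to a compact topological submanifold $W\subset X'$, then the image of $H_2(W;\Q)\to H_2(X';\Q)$ contains $\calS(X')$.
\item[(ii)] If $W_1,\dots,W_l\subset X'$ are compact topological submanifolds such that each map $H_2(W_j;\Q)\to H_2(X';\Q)$ is zero, then
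\[
\calZ\cap\big(\calL(W_1)+\dots+\calL(W_l)\big)
\]
has finite rank.
\end{itemize}
\end{thm}

Part (ii) applies to rational homology balls and rational homology cylinders, even when their interiors cover $X'$. Since $H_2(X';\Q)/\calS(X')\cong H_2(\pi_1(X);\Q)$, part (i) gives:

\begin{cor}\label{cor:betti}
Suppose that $H_2(\pi_1(X);\Q)=0$, for example that $\pi_1(X)$ is trivial, finite or free. If an infinite-rank subgroup of $\calZ$ localizes to $W$, then $H_2(W;\Q)\to H_2(X';\Q)$ is surjective. In particular $b_2(W)\geq b_2(X')$.
\end{cor}

This bound is optimal, because all of $\calE(X')_\ab$ localizes to the complement of an open ball. For comparison, \cite[Theorem 1.15]{KM24} bounds both $b_2(W)$ and $b_1(\partial W)$ in advance, and its summand depends on $W$.

\subsection{Non-localization to surface complements}

As in \cite{KM24}, the results on submanifolds come from a statement about surfaces.

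\begin{thm}\label{thm:surface}
The summand $\calZ$ in Theorem~\ref{thm:main} can be chosen with the following further property. Let $\Sigma\subset X'$ be a closed, connected, oriented, smoothly embedded surface that has non-zero intersection number with some spherical class. Then $\calZ\cap\calL(X'\setminus\Sigma)$ has finite rank.
\end{thm}

If $X$ is simply-connected, this covers every homologically non-trivial surface, of any genus and any self-intersection. For many manifolds one stabilization suffices:

\begin{thm}\label{thm:one}
Let $X$ and $X_1$ be simply-connected closed indefinite 4-manifolds with $b^+\geq2$ and $X\#\SxS\cong X_1\#\SxS$. Suppose that some isometry of their intersection forms matches spin$^c$ structures $\fs$ and $\fs_1$ of formal dimension $0$ with $c_1(\fs)\neq0$ and $\SW(X,\fs)\not\equiv\SW(X_1,\fs_1)$ mod $2$. Then the conclusions of Theorems~\ref{thm:main} and~\ref{thm:surface} hold for $X'=X\#\SxS$.
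\end{thm}

\begin{ex}
Theorem~\ref{thm:one} applies to $X=E(n)\#k\CPb$ for $n\geq2$ and $k\geq0$. One takes for $X_1$ a logarithmic transform of multiplicity $3$, with its canonical spin$^c$ structure \cite{Gom91,GS99}. For these manifolds, \cite[Theorem 1.22]{KM24} treats only classes with $\alpha^2\geq0$, one ray at a time.
\end{ex}

\subsection{Other remarks}

\begin{rmk}
The proof has three ingredients.

The first is one exotic diffeomorphism with non-zero families invariant. For this we write $X'=M\#\SxS$ with $M$ symplectic. In the simply-connected case, Auckly \cite{Auc23} and Konno--Mallick obtain $M$ from Park's geography results \cite{Par02}. We start instead from the achiral Lefschetz fibrations of Etnyre--Fuller \cite{EF06} and Baykur \cite{Bay06}, trade Dehn twists for commutators in the spirit of \cite{EKKOS}, and use Gompf's symplectic sums \cite{Gom95}. This construction is related to the symplectic domination theorem of Fine and Panov \cite{FP21}.

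The second is a sequence of conjugates of this diffeomorphism, whose basic classes become large on all the relevant homology classes simultaneously. The conjugating maps are those of Wall \cite{Wal64a}, which also play a role in \cite{Auc23,KM24,BT25}.

The third is an adjunction-type bound that allows negative self-intersection. It is modeled on the relation of Ozsv\'ath and Szab\'o \cite{OS00}, and it replaces Baraglia's inequality \cite{Bar20}, which requires $[\Sigma]^2\geq0$. In \cite{KM24}, negative classes are handled by reversing the orientation. That requires a symplectic model for each orientation of $X'$, and both can exist only if $\sigma(X)$ is even.
\end{rmk}

\begin{rmk}
Finite rank cannot be improved to rank zero in Theorem~\ref{thm:main}(ii). Indeed, every exotic diffeomorphism of a simply-connected 4-manifold localizes to a compact submanifold whose inclusion is null-homotopic \cite{KMPW}.

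We leave three questions open. We give no explicit bound on $N$. We do not treat non-admissible $N$, where the integer invariants used here vanish for dimension reasons; see \cite{Bar26} for non-finite generation results with $b^+$ odd. And when $H_2(\pi_1(X);\Q)\neq0$, we do not know whether Theorem~\ref{thm:surface} can be extended to rationally non-trivial surfaces that are orthogonal to all spherical classes.
\end{rmk}

\noindent\textbf{Organization.}
Section~\ref{sec:FSW} contains the gauge theory, including the adjunction-type bound. In Section~\ref{sec:model} we construct the symplectic manifold $M$ and the exotic diffeomorphism. The theorems above are proved in Section~\ref{sec:proof}.

\section{Families Seiberg--Witten invariant}\label{sec:FSW}

\subsection{Basics}

We recall the invariants of \cite{Rub98,LL01,BK20}, including those that come from moduli spaces of positive dimension. Let $X$ be a closed 4-manifold with $b^+(X)\geq3$ and a homology orientation, and let $D\subset X$ be a closed ball. For a spin$^c$ structure $\fs$, put
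\[
d(\fs)=\tfrac14\big(c_1(\fs)^2-2\chi(X)-3\sigma(X)\big).
\]
Let $f$ be a diffeomorphism that is the identity near $D$ and preserves $\fs$ and the homology orientation.

Suppose that $d(\fs)=2k-1$ with $k\geq0$. For generic fiberwise data on the mapping torus of $f$, the parameterized moduli space $\mathcal M$ is a closed oriented $2k$-manifold without reducibles. Dividing only by the gauge transformations that are trivial at the center of $D$ gives a circle bundle over $\mathcal M$, whose Chern class we call $U$. Set
\[
\FSW(X,\fs,f)=\langle U^k,[\mathcal M]\rangle\in\Z.
\]
For all other values of $d(\fs)$, set $\FSW(X,\fs,f)=0$. The invariant does not change if $D$ is moved within a connected open set on which $f$ is the identity.

Let $\calE(X,D)$ be the preimage of $\calE(X)$ in the mapping class group of $X$ relative to $D$. Restricting diffeomorphisms to $D$ gives an exact sequence
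\begin{equation}\label{eq:ball}
\pi_1(\mathrm{Fr}(X))\to\calE(X,D)\to\calE(X)\to1,
\end{equation}
where $\mathrm{Fr}(X)$ is the oriented frame bundle. Elements of $\calE(X,D)$ are homotopic to the identity, so they act trivially on cohomology and on spin$^c$ structures \cite{Gom97}. We use the following standard properties.
\begin{itemize}
\item[(F1)] The map $\FSW(X,\fs,-):\calE(X,D)\to\Z$ is a homomorphism. If $d(\fs)=-1$, it factors through $\calE(X)_\ab$, and its reduction mod $2$ extends to a homomorphism on the group of all orientation-preserving mapping classes that fix $\fs$.
\item[(F2)] If $\psi$ is a diffeomorphism that is the identity near $D$, then $\FSW(X,\psi_*\fs,\psi f\psi^{-1})=\pm\FSW(X,\fs,f)$.
\item[(F3)] For fixed $f$, only finitely many $\fs$ have $\FSW(X,\fs,f)\neq0$.
\end{itemize}
Note that (F3) covers all dimensions at once. The condition $d(\fs)\geq-1$ bounds $c_1(\fs)^2$ from below, and the usual a priori estimate bounds the self-dual part of $c_1(\fs)$ uniformly over a compact family.

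\subsection{A non-vanishing criterion}

The next lemma is a relative form of the construction of Ruberman \cite{Rub98} and Baraglia--Konno \cite{BK20}. Let $\ft_0$ be the spin structure of $\SxS$.

\begin{lem}\label{lem:g}
Let $M=C\cup V$ and $M'=C\cup V'$ be closed 4-manifolds with $b^+\geq2$, where $\partial C$ is an integral homology sphere and $V,V'$ are simply-connected and indefinite. Suppose that $V\#\SxS\cong V'\#\SxS$ relative to the boundary. Let $\fs,\fs'$ be spin$^c$ structures of formal dimension $0$ on $M,M'$ that agree on $C$ and correspond under an isometry $\lambda:H^2(V')\to H^2(V)$. Then there is $g\in\calE(M\#\SxS)$ with
\[
\FSW(M\#\SxS,\fs\#\ft_0,g)\equiv\SW(M,\fs)+\SW(M',\fs')\pmod 2.
\]
\end{lem}

\begin{proof}
By Wall's theorem \cite{Wal64a}, every isometry of $H^2(V\#\SxS)$ is induced by a diffeomorphism supported in the interior. We may therefore choose the diffeomorphism $\theta:V\#\SxS\to V'\#\SxS$ so that $\theta^*=\lambda\oplus\id$. Extend $\theta$ by the identity over $C$.

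Let $f_0$ be a diffeomorphism of $\SxS$ that fixes a ball and acts by $-1$ on $H^2$. Put
\[
g=(\id_M\#f_0)\circ\theta^{-1}\circ(\id_{M'}\#f_0)\circ\theta.
\]
This map is supported in $V\#\SxS$ and acts trivially on its homology. Hence it is topologically isotopic to the identity there, relative to the boundary \cite{OP22}.

The gluing formula \cite[Theorem 1.1]{BK20} says that the invariant of $\id_M\#f_0$ for $\fs\#\ft_0$ is $\SW(M,\fs)$ mod $2$. When $d(\fs)=0$, it makes no assumption on $b_1(M)$. The same holds for $M'$, and (F1) finishes the proof.
\end{proof}

\subsection{Families gluing}

We use monopole Floer homology \cite{KM07} with integer coefficients. Let $\ft$ be a torsion spin$^c$ structure on a closed 3-manifold $Y$. The group $\HMhat_*(Y,\ft)$ is finitely generated in each degree and vanishes in high degrees. In low degrees it agrees with $\overline{H\!M}_*(Y,\ft)$, on which $U$ is invertible. It is therefore a finitely generated $\Z[U]$-module.

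Let $Z_0$ be a compact 4-manifold with boundary $Y$, and let $\fu$ be a spin$^c$ structure on $Z_0$ extending $\ft$. We write
\[
x(Z_0,\fu)\in\HMhat_*(Y,\ft)
\]
for the image of the generator $\hat1\in\HMhat_*(S^3)=\Z[U]$ under the cobordism map of the punctured $Z_0$.

\begin{pro}\label{pro:gluing}
Let $Z_1$ be a compact 4-manifold with boundary $-Y$ and $b^+(Z_1)\geq2$, and let $\fs_1$ be a spin$^c$ structure on $Z_1$ extending $\ft$. Let $f$ be a diffeomorphism of $Z_1$ that is the identity near the boundary and preserves $\fs_1$ and the homology orientation. Then there is a homomorphism $\varphi:\HMhat_*(Y,\ft)\to\Z$ with the following property.

Let $(Z_0,\fu)$ be as above, with $H^1(Z_0;\Z)\to H^1(Y;\Z)$ surjective and $b^+(Z_0\cup Z_1)\geq3$. Put $\fs=\fu\cup\fs_1$, extend $f$ by the identity, and take $D\subset Z_0$. Then for $k\geq0$,
\[
\varphi\big(U^kx(Z_0,\fu)\big)=
\begin{cases}
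\pm\FSW(Z_0\cup Z_1,\fs,f)&\text{if }d(\fs)=2k-1,\\
0&\text{otherwise.}
\end{cases}
\]
\end{pro}

Without a parameter, this is the composition law for the map $\overrightarrow{H\!M}$ \cite[\S\S27.3--27.4]{KM07}. Lin \cite{Lin22} extended that argument to families, under the assumption that the constant part of the family has $b^+>0$. We need positivity on the other side, so we go through the argument. The analytic inputs are the transversality, compactness and gluing theorems of \cite[\S\S24.4, 24.6, 24.7]{KM07}. These allow a parameter and are local in it, so they apply to a mapping torus.

\begin{proof}
First we exclude reducibles. Fix a metric and an admissible perturbation on $Y$, and attach a cylindrical end to $Z_1$ to obtain $Z_1^*$. Choose a fiberwise metric on the mapping torus of $f$ that is independent of $t\in S^1$ on the end. The $L^2$ self-dual harmonic forms on the fibers form a vector bundle of rank $b^+(Z_1)\geq2$ over $S^1$. Choose a nowhere vanishing section $\kappa_t$, and compactly supported self-dual forms $\omega_t$ with $\langle\omega_t,\kappa_t\rangle_{L^2}=1$.

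Add $i\Lambda\omega_t$ to the curvature equation, and pair the equation with $\kappa_t$. For a reducible solution, the curvature contributes a number determined by $c_1(\fs_1)$ and $\kappa_t$. The remaining perturbations contribute a bounded amount, because $\kappa_t$ decays exponentially. So there are no reducibles for any $t$ once $\Lambda$ is large.

Next we define $\varphi$. After a small generic perturbation on a collar, depending on $t$, the parameterized moduli spaces of solutions on $Z_1^*$ asymptotic to a critical point $\mathfrak a$ are regular. They are oriented, since $f$ preserves the homology orientation. All solutions are irreducible, so $\mathfrak a$ is either irreducible or boundary-unstable. These critical points are the generators of the complex $(\hat C,\hat\partial)$ that computes $\HMhat_*(Y,\ft)$. Counting the zero-dimensional moduli spaces thus gives a cochain $n:\hat C\to\Z$.

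The parameter space has no boundary, and $Z_1^*$ carries no reducibles. Hence the ends of the one-dimensional moduli spaces come only from breaking along $\R\times Y$. As in \cite[\S27.3]{KM07}, counting these ends gives $n\circ\hat\partial=0$. Let $\varphi$ be the map induced by $n$.

Finally, insert a neck of length $L$ into $Z_0\cup Z_1$. For large $L$, the form $\kappa_t$ is approximated by a self-dual harmonic form on the stretched manifold, with an error exponentially small in $L$. So the estimate above excludes reducibles for all $L\geq L_0$, and it continues to do so while the perturbations on the neck are switched off. If $d(\fs)=2k-1$, the parameterized moduli space at $L=L_0$, cut down by $U^k$, therefore counts $\FSW(Z_0\cup Z_1,\fs,f)$.

Take the representative of $U^k$ on the $Z_0$ side, and consider the union of the cut-down moduli spaces over $(t,L)\in S^1\times[L_0,\infty]$, compactified as in \cite[\S26.1]{KM07}. It is one-dimensional. Again neither the parameter $t$ nor the reducibles contribute to its boundary. The boundary at $L=\infty$ consists of broken solutions on $Z_0^*$, $\R\times Y$ and $Z_1^*$. All of them belong to the single spin$^c$ structure $\fs$, by the hypothesis on $H^1$. Their count is the one in \cite[\S\S26.1, 27.3]{KM07}, with the moduli spaces on $Z_1^*$ replaced by the parameterized ones. It equals $\pm n(\hat m)$, where $\hat m\in\hat C$ is the cycle defining $U^kx(Z_0,\fu)$.

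This proves the formula when $d(\fs)=2k-1$. Otherwise no term contributes to $n(\hat m)$, by additivity of dimensions.
\end{proof}

Let $\mathfrak e_j$ be the spin$^c$ structure on $\CPb$ whose first Chern class is $2j+1$ times a generator. The punctured $\CPb$ has relative invariant $\pm U^{j(j+1)/2}\hat1$ for $\mathfrak e_j$ \cite[\S39.3]{KM07}. Applying Proposition~\ref{pro:gluing} with $Z_0=D$ and with $Z_0=D\#\CPb$, we recover the blow-up formula
\begin{equation}\label{eq:blowup}
\FSW(X\#\CPb,\fs\#\mathfrak e_j,f)=\pm\FSW(X,\fs,f),
\end{equation}
valid whenever $d(\fs\#\mathfrak e_j)=d(\fs)-j(j+1)\geq-1$.

\subsection{An adjunction-type bound}

We say that $f\in\calE(X,D)$ has \emph{type at most $\delta$} if $\FSW(X,\fs,f)=0$ whenever $d(\fs)>\delta$. By (F3), every $f$ has type at most $\delta$ for some $\delta$.

\begin{pro}\label{pro:adj}
Let $X$ be a closed 4-manifold with $b^+(X)\geq3$. Let $\Sigma\subset X$ be a closed embedded surface, with a closed tubular neighborhood $\nu$ that contains $D$ in its interior. For every $\delta$ there is a constant $C(\Sigma,\delta)$ with the following property. If $f\in\calE(X,D)$ is the identity near $\nu$ and has type at most $\delta$, then
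\[
|\langle c_1(\fs),[\Sigma]\rangle|\leq C(\Sigma,\delta)
\]
for every $\fs$ with $d(\fs)=-1$ and $\FSW(X,\fs,f)\neq0$. If $[\Sigma]^2>0$, the constant can be chosen independent of $\delta$.
\end{pro}

\begin{proof}
Suppose first that $n=[\Sigma]^2\neq0$. Put $Y=\partial\nu$ and $Z_1=X\setminus\mathrm{Int}(\nu)$. Then $H^1(\nu;\Z)\to H^1(Y;\Z)$ is an isomorphism, and $b^+(Z_1)\geq2$. The map $f$ preserves the homology orientation of $Z_1$, because it preserves those of $X$ and $\nu$.

The spin$^c$ structures on $\nu$ restrict to finitely many spin$^c$ structures $\ft$ on $Y$, all of them torsion. Since $\Z[U]$ is Noetherian, the submodule of $\bigoplus_\ft\HMhat_*(Y,\ft)$ generated by all the classes $x(\nu,\fu)$ is finitely generated. It is thus generated by the classes $x(\nu,\fv)$ with $\fv$ in a finite set $J$, which depends only on $\nu$.

Let $f$ and $\fs$ be as in the statement, and put $\fu=\fs|_\nu$. Let $\varphi$ be the homomorphism given by Proposition~\ref{pro:gluing} for $(Z_1,\fs|_{Z_1},f)$. Then $\varphi(x(\nu,\fu))\neq0$. It follows that $\varphi(U^kx(\nu,\fv))\neq0$ for some $k\geq0$ and some $\fv\in J$ with $\fv|_Y=\fu|_Y$. Thus $\fs'=\fv\cup\fs|_{Z_1}$ satisfies $\FSW(X,\fs',f)\neq0$, and so $-1\leq d(\fs')\leq\delta$.

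The classes $c_1(\fs)$ and $c_1(\fs')$ differ by a multiple of the Poincar\'e dual of $[\Sigma]$. Comparing their squares gives
\[
\langle c_1(\fs),[\Sigma]\rangle^2=\langle c_1(\fv),[\Sigma]\rangle^2-4n\,(d(\fs')+1).
\]
The first term on the right is bounded because $J$ is finite. The second is at most $4|n|(\delta+1)$, and it is non-positive if $n>0$. This proves both claims for $n\neq0$.

If $[\Sigma]^2=0$, move $D$ within $\nu$ so that it is centered on $\Sigma$, and blow up its center. The proper transform $\tilde\Sigma\subset X\#\CPb$ has square $-1$. By \eqref{eq:blowup}, the extension of $f$ still has vanishing invariants in formal dimensions greater than $\delta$, and its invariant for $\fs\#\mathfrak e_0$ is non-zero. It acts trivially on cohomology and on spin$^c$ structures, so the argument above applies to it. We obtain a bound on $\langle c_1(\fs\#\mathfrak e_0),[\tilde\Sigma]\rangle=\langle c_1(\fs),[\Sigma]\rangle\pm1$.
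\end{proof}

\section{Symplectic models}\label{sec:model}

Throughout this section $X$ is a closed 4-manifold with a base point $x_0$. Our goal is the following.

\begin{thm}\label{thm:model}
Let $N$ be sufficiently large, with $b^+(X)-b_1(X)+N$ even. Then $X'=X\#N(\SxS)$ is diffeomorphic to $M\#\SxS$ for a symplectic 4-manifold $M$ with $b^+(M)\geq2$ such that:
\begin{itemize}
\item[(i)] $M$ has a spherical class of non-zero square, and $c_1(M)$ is non-zero on some spherical class;
\item[(ii)] $\FSW(X',\fs_M\#\ft_0,g)$ is odd for some $g\in\calE(X')$, where $\fs_M$ is the canonical spin$^c$ structure.
\end{itemize}
\end{thm}

\subsection{Bordism over $X$}

An \emph{$X$-structure} on a manifold $M$ is a map $u:M\to X$ together with a spin structure on $TM\oplus u^*TX$. Equivalently, it is a lift of the stable normal bundle of $M$ along the map $X\times B\mathrm{Spin}\to B\mathrm{SO}$ that adds the stable normal bundle of $X$ to the universal bundle. The identity map gives an $X$-structure on $X$. On a region where $u\equiv x_0$, an $X$-structure is just a spin structure.

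For closed 4-manifolds with $X$-structures, we write $M\sim M'$ if their bordism classes differ by the class of a closed spin manifold mapped to $x_0$. Replacing a codimension-0 piece $A\subset M$ by a piece $A'$ with the same structured boundary changes the bordism class by $[A'\cup-A]$. If both pieces map to $x_0$, the result is therefore equivalent to $M$.

This applies to fiber sums. Let $G\subset M$ be a surface of square zero on which $u$ is null-homotopic, and let $Q$ be a closed spin 4-manifold containing a surface of square zero and the same genus. Make $u$ constant near $G$. The two spin structures on $G\times S^1$ both extend over $G\times D^2$, so a change of normal framing makes them agree. With this framing, $M\#_GQ\sim M$. All fiber sums below are formed in this way. When the two surfaces are symplectic, the sum is symplectic for any framing \cite{Gom95}.

\begin{lem}\label{lem:kreck}
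Suppose that $M\sim X$ and that $u$ induces an isomorphism on $\pi_1$. Then $16$ divides $\sigma(X)-\sigma(M)$. If $R$ is a simply-connected closed spin 4-manifold of this signature, then $M\#R\#a(\SxS)\cong X\#b(\SxS)$ for some $a,b\geq0$.
\end{lem}

\begin{proof}
The group $\Omega_4^{\mathrm{Spin}}\cong\Z$ is detected by $\sigma/16$. This gives the first claim, and shows that $M\#R$ is bordant to $X$ over $X\times B\mathrm{Spin}$.

The map $M\#R\to X$ has degree one and is an isomorphism on $\pi_1$. By Poincar\'e duality over $\Z[\pi_1(X)]$, it is surjective on $\pi_2$. So both manifolds have 2-connected maps to $X\times B\mathrm{Spin}$, and hence to the normal 1-type of $X$, over which they are bordant. Kreck's theorem \cite{Kre99} states that 4-manifolds with bordant normal 1-smoothings are stably diffeomorphic.
\end{proof}

\subsection{Removing negative critical points}

Let $S$ be a compact spin surface of genus at least $3$ with non-empty boundary, and let $q$ be the associated quadratic form on $H_1(S;\Z/2)$. We call a simple closed curve $c\subset S$ \emph{odd} if it is non-separating and $q(c)=1$. Let $\Gamma$ be the subgroup of the mapping class group of $S$ that preserves the spin structure relative to $\partial S$. It has finite index, and it contains the Dehn twist $t_c$ along every odd curve $c$. We need three facts.

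\smallskip
(a) \emph{Finitely many odd curves normally generate $\pi_1(S)$.} Choose disjoint one-holed tori $S_1,S_2\subset S$ and odd curves $a_i\subset S_i$. The group $\pi_1(S)$ is normally generated by finitely many non-separating simple curves, each of which misses $S_1$ or $S_2$. If such a curve misses $S_i$, then either it or its band sum with $a_i$ is odd.

\smallskip
(b) \emph{For odd $c$, the twist $t_c$ has finite order in $\Gamma_\ab$.} This is a case of Putman's theorem \cite{Put10}: in genus at least $3$, a power of a Dehn twist that lies in a finite-index subgroup of the mapping class group vanishes in the first rational homology of that subgroup.

\smallskip
(c) \emph{Let $A\to B$ be a Lefschetz fibration with fiber $S$ over a compact spin surface, trivialized along $\partial S\times B$. Suppose that its vanishing cycles are odd and its monodromy lies in $\Gamma$. Then the spin structure of a fiber and the product spin structure of $\partial S\times B$ extend over $A$. Over a circle in $B$, such an extension is unique.} Uniqueness holds because $H^0(S,\partial S;\Z/2)=0$. For existence, start with a disk containing the critical values. The spin structure extends over a Lefschetz handle, of either sign, attached along $c$ exactly when $q(c)=1$ \cite{Sti01}. It extends over the 1-handles of $B$ by the definition of $\Gamma$, and over a 2-handle of $B$ by uniqueness.

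\begin{lem}\label{lem:move}
Let $M\to B$ be a closed achiral Lefschetz fibration with fiber $F$, and suppose that $M$ has an $X$-structure. Let $\Delta\subset B$ be a disk over which there is either no critical point, or a single negative one with vanishing cycle $c$. Let $S\subset F$ be a compact connected subsurface of genus at least $3$ with non-empty boundary and $u_*\pi_1(S)=1$. In the second case, suppose that $c$ is a non-separating curve of $S$.

Then the fibration over $\Delta$ can be replaced by a fibration over a one-holed surface $\Delta'$ of genus at least $2$ such that:
\begin{itemize}
\item[(i)] all critical points over $\Delta'$ are positive, and their vanishing cycles normally generate $\pi_1(S)$;
\item[(ii)] the fibration over $\Delta'$ is a product outside $S$;
\item[(iii)] the new total space $M'$ has an $X$-structure with $M'\sim M$. After a homotopy of $u$, the new map agrees with $u$ over $B\setminus\Delta$, and on $(F\setminus S)\times\Delta'$ it is the composite of $u$ with the collapse $\Delta'\to\Delta$.
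\end{itemize}
\end{lem}

\begin{proof}
The part of $M$ over $\Delta$ is $A\cup((F\setminus S)\times\Delta)$, where $A\to\Delta$ has fiber $S$. Since $c$ is non-separating in $S$, the space $A$ is homotopy equivalent to a graph. So after a homotopy, $u\equiv x_0$ on $A$, and the $X$-structure on $(F\setminus S)\times\Delta$ is a product. Now $A$ is spin. Hence $S$ is spin, and $c$ is odd.

By (a), choose odd curves $d_1,\dots,d_r$ that normally generate $\pi_1(S)$, with $d_1=c$ in the second case. The monodromy around $\partial\Delta$ is $t_{d_1}^{-\epsilon}$, where $\epsilon\in\{0,1\}$. By (b), there is $n\geq2$ such that every $t_{d_j}^n$ lies in $[\Gamma,\Gamma]$. Therefore
\[
t_{d_1}^{-\epsilon}=t_{d_1}^{\,n-\epsilon}\,t_{d_2}^{\,n}\cdots t_{d_r}^{\,n}\prod_{i=1}^{h}[\gamma_i,\gamma_i']
\]
for some $\gamma_i,\gamma_i'\in\Gamma$, where we may assume $h\geq2$. The right-hand side defines a Lefschetz fibration $A'\to\Delta'$ with fiber $S$ and only positive critical points. We replace the part of $M$ over $\Delta$ by $A'\cup((F\setminus S)\times\Delta')$.

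Choose a spin structure on $\Delta'$ for which $\hat\Delta=\Delta'\cup-\Delta$ is a spin boundary. By (c), $A'$ has a spin structure that is a product on $\partial S\times\Delta'$ and agrees with that of $A$ over $\partial\Delta$. Together with the product $X$-structure on $(F\setminus S)\times\Delta'$, this gives an $X$-structure on $M'$.

The difference $[M']-[M]$ is represented by
\[
\big((F\setminus S)\times\hat\Delta\big)\cup(A'\cup-A).
\]
This manifold is obtained from the boundary $F\times\hat\Delta$ by replacing $S\times\hat\Delta$ with $A'\cup-A$. Both of these pieces map to $x_0$, so $M'\sim M$.
\end{proof}

The proof shows that the changes in the signature and in the genus of the base depend only on $A$ and $A'$.

\subsection{A symplectic representative}

We next kill the fundamental group of the base by Gompf's method. By a \emph{symplectic nucleus} we mean an embedded copy of the nucleus $N(2)$ whose fiber torus is symplectic. Recall that $N(2)$ is simply-connected and spin, that its boundary is a homology sphere, and that its fiber has a dual sphere. For a suitable symplectic form, the $K3$ surface contains two disjoint symplectic nuclei \cite{GM93,Gom95}.

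\begin{lem}\label{lem:Q}
For $h\geq2$ there is a closed spin symplectic 4-manifold $Q_h$ with $\sigma=-32h$ and $c_1^2=8(h-1)$ that contains the following disjoint objects: a symplectic surface $G$ of genus $h$ and square zero with simply-connected complement, and a symplectic nucleus.
\end{lem}

\begin{proof}
Let $a_i,b_i$ and $c_j,d_j$ be the standard curves on the closed surfaces $\Sigma_h$ and $\Sigma_2$. In $\Sigma_h\times\Sigma_2$, the $2h$ Lagrangian tori
\[
a_1\times c_1,\quad b_1\times c_2,\quad a_i\times d_1,\quad b_i\times d_2\qquad(2\leq i\leq h)
\]
are disjoint and linearly independent in homology. They miss $G=\Sigma_h\times\{\mathrm{pt}\}$ for a generic point. A small perturbation of the symplectic form makes them all symplectic \cite[Lemma 1.6]{Gom95}.

Sum with a $K3$ surface along each torus, using the fiber of one of its two nuclei. The complement of this fiber is simply-connected, so the sums kill the fundamental group of the complement of $G$. The other nuclei survive. The numbers $\sigma$ and $c_1^2=2\chi+3\sigma$ are additive under sums along tori.
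\end{proof}

Let $M\to B$ be a closed Lefschetz fibration with an $X$-structure, with only positive critical points, and with base of genus $h\geq2$. Suppose that it has a section of square zero on which $u$ is null-homotopic. Then $M$ has a symplectic form for which the section is symplectic \cite[Theorem 10.2.18]{GS99}. Let $M^+$ be the sum of $M$ and $Q_h$ along the section and $G$. It is symplectic, it contains a symplectic nucleus, and
\begin{equation}\label{eq:plus}
M^+\sim M,\qquad\sigma(M^+)=\sigma(M)-32h.
\end{equation}
By van Kampen's theorem, $\pi_1(M^+)$ is the quotient of $\pi_1(M)$ by the normal closure of the fundamental group of the section. It is thus a quotient of $\pi_1(F)$ in which all vanishing cycles are trivial.

\begin{pro}\label{pro:M0}
There is a closed symplectic 4-manifold $M_0\sim X$ that contains a symplectic nucleus and for which $u_*:\pi_1(M_0)\to\pi_1(X)$ is an isomorphism.
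\end{pro}

\begin{proof}
By Baykur \cite[\S5]{Bay06}, $X=X_+\cup X_-$, where $X_+$ and $-X_-$ are positive Lefschetz fibrations over disks, with bounded fibers and homologically non-trivial vanishing cycles, that induce the same open book on the common boundary. Let $P$ be the page. Gluing the two fibrations along the pages, as in \cite{EF06}, we obtain
\[
X=E\cup(\partial P\times D^3).
\]
Here $E\to S^2$ is an achiral Lefschetz fibration with fiber $P$, trivial on $\partial E=\partial P\times S^2$. The group $\pi_1(X)$ is the quotient of $\pi_1(P)$ by the vanishing cycles.

Let $P'$ be obtained from the mirror image of $P$ by replacing a small disk with a one-holed surface $S_0$ of genus $3$. Put
\[
X_1=E\cup(P'\times S^2).
\]
This is an achiral Lefschetz fibration over $S^2$ with closed fiber $F=P\cup P'$. The $X$-structure on $\partial P$ extends over the page $P$. Hence it extends over $P'$, with $S_0$ mapped to a point. So the $X$-structure on $\partial P\times D^3$ extends over $P'\times D^3$, and $X_1$ is bordant to $X$.

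The resulting map $F\to X$ collapses $S_0$, folds the double of $P$ onto $P$, and includes $P$ into $X$. For a proper arc $a\subset P$ that avoids the small disk, let $\hat a\subset F$ be its double. The map $\pi_1(F)\to\pi_1(X)$ is surjective. Its kernel is normally generated by $\pi_1(S_0)$, by the vanishing cycles, and by the doubles $\hat a_i$ of a system of arcs that cuts $P$ into a disk.

We apply Lemma~\ref{lem:move} over disjoint disks of $S^2$, with the following subsurfaces.
\begin{itemize}
\item For each negative critical point, with vanishing cycle $c$, choose an arc $a\subset P$ that meets $c$ once. This is possible because $c$ is homologically non-trivial in $P$. Take a neighborhood of $c\cup\hat a$, joined to $S_0$ by a band.
\item For each $i$, take a neighborhood of $\hat a_i$ joined to $S_0$ by a band, over a disk of regular values.
\item Take $S_0$ itself, over one more disk of regular values.
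\end{itemize}
In each case the fundamental group of the subsurface maps trivially to $\pi_1(X)$.

We obtain a Lefschetz fibration $M_1\sim X$ with only positive critical points, whose vanishing cycles normally generate the kernel of $\pi_1(F)\to\pi_1(X)$. A point $z\in P'$ outside all of the subsurfaces gives a section of square zero. By Lemma~\ref{lem:move}(iii), the restriction of $u$ to this section factors up to homotopy through the constant map on $\{z\}\times S^2$. Thus $M_0=M_1^+$ has the required properties.
\end{proof}

\subsection{Reduction to one stabilization}

Lemma~\ref{lem:kreck} gives no control on the number $a$, whereas Theorem~\ref{thm:model} allows only one stabilization of $M$. We repair this by further sums along tori.

A \emph{block} is a simply-connected closed spin symplectic 4-manifold together with a symplectic torus of square zero whose complement is simply-connected. For example, $K3$ and $Q_2$ are blocks. The sum of two blocks along their tori is a block, with a parallel copy of the torus. Manifolds like those in the next lemma are familiar from the geography problem \cite{Par02}. We include a proof in order to keep track of the torus.

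\begin{lem}\label{lem:blocks}
Every multiple of $16$ is the signature of a block. There are blocks $R^0,R^1$ of signature zero with $\chi(R^1)=\chi(R^0)+4$.
\end{lem}

\begin{proof}
We first construct a block of positive signature. Let $S$ be a one-holed spin surface of genus $5$. By \cite{Har83}, there is an $S$-bundle over a closed surface, trivialized along the boundary, with non-zero signature. After passing to a finite cover of the base and choosing its orientation, we may assume that the monodromy lies in $\Gamma$ and that the signature $\sigma_0$ is positive.

Pull this bundle back to a connected $n$-fold cover of the base. Let $F$ be a sphere with $n$ disks replaced by copies of $S$. Form the $F$-bundle that consists of the pulled-back bundle on each copy of $S$ and is a product elsewhere. It has signature $n^2\sigma_0$ and a section of square zero, and it is spin by (c). Give it the constant map to $X$.

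Now apply Lemma~\ref{lem:move} once for each copy of $S$, always with the same $A'$, and perform the construction $M\mapsto M^+$. The result is simply-connected and spin, and it contains a symplectic nucleus, so it is a block. The $n$ modifications change the signature by $O(n)$ and leave a base of genus $O(n)$. By \eqref{eq:plus}, the block has signature $n^2\sigma_0+O(n)$, which tends to infinity with $n$.

Summing with $K3$ lowers the signature by $16$ and preserves $c_1^2$. This proves the first claim. For the second, take a block $R$ with $\sigma(R)\geq64$. Let $R^0$ and $R^1$ be obtained from $R$ and from the sum of $R$ with $Q_2$ by adding copies of $K3$ until the signature is zero. Then $2\chi(R^1)-2\chi(R^0)=c_1^2(Q_2)=8$.
\end{proof}

The next lemma is due to Mandelbaum \cite{Man79}; see also \cite{Gom91}.

\begin{lem}\label{lem:dissolve}
Let $V$ be a compact simply-connected spin 4-manifold with a torus $T$ of square zero in its interior, and let $R$ be a block. Then $V\#_TR$ is simply-connected and spin, and
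\[
(V\#_TR)\#\SxS\cong V\#R\#2(\SxS)
\]
relative to the boundary.
\end{lem}

\begin{proof}
The sum is spin by our choice of framing, and simply-connected by van Kampen's theorem. Attaching $T\times D^2\times[0,1]$ along neighborhoods of the two tori gives a spin cobordism from $V\sqcup R$ to $V\#_TR$, relative to the boundary. It has one 1-handle, two 2-handles and one 3-handle. The level below the 3-handle is obtained from $V\#R$ by surgery on two circles, and from $V\#_TR$ by surgery on one circle. Both manifolds are simply-connected and this level is spin, so each surgery adds a summand $\SxS$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
Take $M_0$ from Proposition~\ref{pro:M0}, and a block $R_1$ of signature $\sigma(X)-\sigma(M_0)$. By Lemma~\ref{lem:kreck} and Wall's stabilization theorem \cite{Wal64b}, there is $a\geq2$ such that $M_0\#R_1\#a(\SxS)$ is a stabilization of $X$, and such that $R^0\#a(\SxS)$ and $R^1\#a(\SxS)$ are connected sums of copies of $\SxS$.

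Let $k\geq a$, and let each of $R_2,\dots,R_k$ be a copy of $R^0$ or $R^1$. Let $M$ be the symplectic sum of $M_0$ with $R_1,\dots,R_k$ along parallel fibers of the nucleus. Let $V\subset M$ be the corresponding sum of $N(2)$ with these blocks, and put
\[
V'=N(2)\#R_1\#\cdots\#R_k\#k(\SxS).
\]
By Lemma~\ref{lem:dissolve} and induction on $k$, the manifold $V$ is simply-connected and $V\#\SxS\cong V'\#\SxS$ relative to the boundary. By the choice of $a$, it follows that
\[
M\#\SxS\cong M_0\#R_1\#\cdots\#R_k\#(k+1)(\SxS)\cong X\#N(\SxS),
\]
where
\[
2N=2-\chi(X)+\chi(M_0)+\sum_{j=1}^k\chi(R_j).
\]
The numbers $\chi(R^0)/4$ and $\chi(R^1)/4$ are consecutive positive integers. So $N$ takes all sufficiently large values of one parity. Since $b^+(M)-b_1(M)$ is odd, this is the parity in the statement. Clearly $b^+(M)\geq2$.

We prove (i). The manifold $V$ is simply-connected and has a non-zero intersection form, so it contains a spherical class of non-zero square. Let $T$ be the torus of $R_2$. Since $c_1(R_2)^2=2\chi(R_2)>0$, the class $c_1(R_2)$ is not dual to a rational multiple of $[T]$. It is therefore non-zero on some class orthogonal to $[T]$. Such a class comes from the simply-connected manifold $R_2\setminus T$, on which $c_1(M)$ agrees with $c_1(R_2)$.

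For (ii), note that the intersection forms of $V$ and $V'$ are even, unimodular and indefinite, with equal rank and signature. They are therefore isometric. The manifold $M'=(M\setminus V)\cup V'$ is a connected sum of two manifolds with $b^+>0$, so its Seiberg--Witten invariants vanish. On the other hand, $\SW(M,\fs_M)=\pm1$ by Taubes \cite{Tau94}. Lemma~\ref{lem:g} now provides $g$.
\end{proof}

\section{Proof of non-localization}\label{sec:proof}

Let $X'=M\#\SxS$, where $M$ is a closed 4-manifold, and let $e,e'$ be the standard basis of $H_2(\SxS)$. Then $\calS(X')=\calS(M)\oplus\Q e\oplus\Q e'$. Let $L\subset\calS(M)$ be the lattice of classes that are twice a spherical class. We first recall a construction of Wall \cite{Wal64a}, which does not use simple connectivity.

\begin{lem}\label{lem:wall}
For $v\in L$ and $\varepsilon\in\{e,e'\}$, there is an orientation-preserving diffeomorphism of $X'$ that acts on $H_2(X';\Q)$ by
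\[
\tau_{\varepsilon,v}(x)=x+(x\cdot\varepsilon)\,v-(x\cdot v)\,\varepsilon-\tfrac12v^2\,(x\cdot\varepsilon)\,\varepsilon.
\]
\end{lem}

\begin{proof}
By symmetry we may take $\varepsilon=e$. View $X'$ as the result of surgery on the boundary $\gamma$ of a small disk in $M$, so that $e$ is the belt sphere and $e'$ is the capped-off disk. Drag an arc of $\gamma$ around a sphere representing $v/2$. By general position this is a loop of embedded circles, and after two circuits the framing of $\gamma$ returns to itself.

Isotopy extension gives a diffeomorphism of $M$ that is isotopic to the identity and fixes a neighborhood of $\gamma$. It induces a diffeomorphism of $X'$, which fixes $e$ and acts trivially on $e^\perp/e=H_2(M;\Q)$. For one of the two directions of dragging, it sends $e'$ to $e'+v$ modulo $e$. The only isometry with these properties is $\tau_{e,v}$.
\end{proof}

We call a class in $H_2(X';\Q)$ \emph{visible} if it is not orthogonal to $\calS(X')$.

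\begin{lem}\label{lem:generic}
Suppose that $M$ has a spherical class of non-zero square. Let $x,\alpha_1,\dots,\alpha_r$ be visible classes, and let $C>0$. Then there is an orientation-preserving diffeomorphism $\psi$ of $X'$ with $|\psi_*x\cdot\alpha_j|>C$ for all $j$.
\end{lem}

\begin{proof}
We first use Lemma~\ref{lem:wall} to arrange that $x\cdot e$ and $x\cdot e'$ are both non-zero. If both vanish, choose $v\in L$ with $x\cdot v\neq0$. Then $\tau_{e,v}(x)\cdot e'=-x\cdot v\neq0$. So by symmetry we may assume that $x\cdot e'\neq0$. The maps $\tau_{e',v}$ preserve this number, and
\[
\tau_{e',v}(x)\cdot e=x\cdot e-x\cdot v-\tfrac12v^2\,(x\cdot e')
\]
is a polynomial in $v$ with non-zero quadratic part. It is therefore non-zero for some $v\in L$.

Now consider the polynomials
\[
p_j(v,v')=\tau_{e',v'}\tau_{e,v}(x)\cdot\alpha_j
\]
on $L\oplus L$. If $\alpha_j\cdot e\neq0$, then $p_j(v,0)$ has non-zero quadratic part. If $\alpha_j\cdot e'\neq0$, the same is true of $p_j(0,v')$. If both numbers vanish, then $\alpha_j$ is not orthogonal to $L$, and $p_j(v,0)$ has the non-zero linear part $(x\cdot e)(v\cdot\alpha_j)$. Thus no $p_j$ is constant.

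Choose $w\in L\oplus L$ at which the top-degree parts of all the $p_j$ are non-zero. Then $|p_j(nw)|\to\infty$ as $n\to\infty$, for every $j$.
\end{proof}

All the theorems of the introduction follow from the next criterion.

\begin{thm}\label{thm:criterion}
Let $M$ be a closed 4-manifold with $b^+(M)\geq2$ that has a spherical class of non-zero square, and set $X'=M\#\SxS$. Let $\fs$ be a spin$^c$ structure on $X'$ with $d(\fs)=-1$ such that $c_1(\fs)$ is non-zero on some spherical class. If $\FSW(X',\fs,-)$ is non-zero on $\calE(X')$, then the conclusions of Theorems~\ref{thm:main} and~\ref{thm:surface} hold for $X'$.
\end{thm}

\begin{proof}
\emph{The summand.} The image of $\FSW(X',\fs,-):\calE(X')\to\Z$ is $m\Z$ for some $m>0$. Fix a ball $D$, and choose $g\in\calE(X',D)$ with $\FSW(X',\fs,g)=m$. Enumerate the visible integral classes as $\alpha_1,\alpha_2,\dots$.

We inductively choose diffeomorphisms $\psi_i$, equal to the identity near $D$, such that $\fs_i=(\psi_i)_*\fs$ and $f_i=\psi_ig\psi_i^{-1}$ satisfy
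\begin{align}
|\langle c_1(\fs_i),\alpha_j\rangle|&\geq i\qquad(j\leq i),\label{eq:far}\\
\FSW(X',\fs_i,f_j)&=0\qquad(j<i).\label{eq:triangular}
\end{align}
Lemma~\ref{lem:generic} lets us make the left-hand sides of \eqref{eq:far} as large as we like. By (F3), condition \eqref{eq:triangular} excludes only finitely many spin$^c$ structures, so it can be met as well.

By (F2), the homomorphism $\FSW(X',\fs_i,-)$ has image $m\Z$ and takes the value $\pm m$ on $f_i$. In particular the $\fs_i$ are distinct, by \eqref{eq:triangular}. So (F3) gives a homomorphism
\[
\bigoplus_{i=1}^\infty\tfrac1m\FSW(X',\fs_i,-):\calE(X')_\ab\to\bigoplus_{i=1}^\infty\Z.
\]
Its matrix on the classes $[f_j]$ is triangular with diagonal entries $\pm1$. It therefore maps their span $\calZ$ isomorphically onto the target. Hence $\calZ$ is a $\Z^\infty$-summand with basis $\{[f_j]\}$.

For a non-zero element $z=\sum_jn_j[f_j]$ of $\calZ$, let $r(z)$ be the largest $j$ with $n_j\neq0$. Then
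\begin{equation}\label{eq:leading}
\FSW(X',\fs_{r(z)},z)=\pm m\,n_{r(z)}\neq0.
\end{equation}
To show that a subgroup of $\calZ$ has finite rank, it suffices to bound $r(z)$ on it.

\smallskip
\emph{A uniform bound on the type.} By \eqref{eq:ball}, the kernel of $\calE(X',D)\to\calE(X')$ is finitely generated. Choose $\delta$ such that $g$ and a finite generating set of this kernel have type at most $\delta$. By (F1) and (F2), the elements of type at most $\delta$ form a subgroup of $\calE(X',D)$ that contains this kernel, all commutators and all the $f_j$. Hence every element of $\calE(X',D)$ whose class lies in $\calZ$ has type at most $\delta$.

\smallskip
\emph{Surface complements.} Let $\Sigma$ be a surface as in Theorem~\ref{thm:surface}, so that $[\Sigma]=\alpha_j$ for some $j$. An isotopy of $\Sigma$ does not change $\calL(X'\setminus\Sigma)$. We may thus assume that $D$ lies in the interior of a tubular neighborhood $\nu$ of $\Sigma$. By uniqueness of tubular neighborhoods, every class in $\calL(X'\setminus\Sigma)$ has a representative that is the identity near $\nu$.

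Let $z$ be a non-zero element of $\calZ\cap\calL(X'\setminus\Sigma)$. Such a representative of $z$ has type at most $\delta$. So \eqref{eq:leading} and Proposition~\ref{pro:adj} give
\[
|\langle c_1(\fs_{r(z)}),\alpha_j\rangle|\leq C(\Sigma,\delta).
\]
By \eqref{eq:far}, it follows that $r(z)\leq\max\{j,C(\Sigma,\delta)\}$. This proves the conclusion of Theorem~\ref{thm:surface}.

\smallskip
\emph{Submanifolds.} Let $W\subset X'$ be a compact topological submanifold. Duality gives an exact sequence
\[
H_2(X'\setminus W;\Q)\to H_2(X';\Q)\to H^2(W;\Q).
\]
No flatness is needed here, since \v Cech and singular cohomology agree for $W$. Let $\alpha$ be a class orthogonal to the image of $H_2(W;\Q)$. Then a positive multiple of $\alpha$ comes from $H_2(X'\setminus W;\Z)$. It is therefore represented by a closed oriented smoothly embedded surface in the open set $X'\setminus W$, which may be disconnected.

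If the image of $H_2(W;\Q)$ does not contain $\calS(X')$, we can choose $\alpha$ to be visible. Then some component $\Sigma$ of the surface is visible. As $\calL(W)\subset\calL(X'\setminus\Sigma)$, the group $\calZ\cap\calL(W)$ has finite rank. This proves the conclusion of Theorem~\ref{thm:main}(i).

Finally, let $W_1,\dots,W_l$ be as in Theorem~\ref{thm:main}(ii). For each $W_k$ we can take $\alpha=e+e'$. The resulting surface has positive square, so it has a component $\Sigma_k$ of positive square. The intersection number of $\Sigma_k$ with the whole surface is $[\Sigma_k]^2\neq0$, so $[\Sigma_k]$ is visible.

Let $z=z_1+\dots+z_l$ be a non-zero element of $\calZ$, with $z_k\in\calL(W_k)$. By \eqref{eq:leading}, we have $\FSW(X',\fs_{r(z)},z_k)\neq0$ for some $k$. We have no control on the type of a representative of $z_k$. However, $[\Sigma_k]^2>0$, so Proposition~\ref{pro:adj} bounds $|\langle c_1(\fs_{r(z)}),[\Sigma_k]\rangle|$ in terms of $\Sigma_k$ alone. By \eqref{eq:far}, $r(z)$ is bounded in terms of $\Sigma_1,\dots,\Sigma_l$.
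\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:surface}]
The statements do not depend on the orientation of $X$. We may therefore assume that $b^+(X)-b_1(X)+N$ is even. Theorem~\ref{thm:model} then verifies the hypotheses of Theorem~\ref{thm:criterion}, with $\fs=\fs_M\#\ft_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Apply Lemma~\ref{lem:g} to $X$ and $X_1$, with $C$ a ball. It shows that $\FSW(X',\fs\#\ft_0,-)$ is non-zero on $\calE(X')$. Every class in $H_2(X;\Z)$ is spherical, so Theorem~\ref{thm:criterion} applies with $M=X$.
\end{proof}

\end{document}
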